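\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lev}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Hulls of finite volume]{Hulls of finite volume and the Levi problem over punctured normal Stein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study locally Stein Riemann domains over the regular part of a normal Stein surface, with no restriction on the singularities or on the number of sheets.
First, we prove Oka's lemma with only a logarithmic loss at the singular points.
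Second, we prove that the plurisubharmonic hull of a compact set has finite Poincar\'e volume.
We deduce that such a domain is Stein unless it contains monomial annuli of arbitrarily large modulus near a singular point.
Finally, we show that Steinness can be tested on one curve.
These results give a partial answer to Col\c toiu's question on envelopes of holomorphy in dimension two.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Levi problem over a normal Stein surface when nothing is assumed at the singular points.

We begin with the earlier results.
A locally Stein unramified domain over a Stein manifold is Stein, by Docquier and Grauert \cite{DG}.
Over a Stein space with isolated singularities, the same holds if the domain is locally Stein at the singular points too.
This is due to Andreotti and Narasimhan \cite{AN} for open subsets, and to Col\c toiu and Diederich \cite{CD} in general.
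Kusakabe and Ohsawa \cite{KO} recently showed that it fails for non-isolated singularities.

Domains obtained by analytic continuation come with no information at the singular points.
In dimension three, Grauert \cite{Gr} found an open subset of a normal Stein space which has no envelope of holomorphy.
In dimension two, Simha \cite{Si} proved that the complement of a curve is Stein.
Col\c toiu and Tib\u ar \cite{CT} proved that the universal covering of a punctured surface singularity is Stein when it is infinite.

Let $X$ be a normal Stein surface and let $S\subset X$ be a closed discrete set containing the singular points.
By a {\it locally Stein domain over $X\setminus S$} we mean a local biholomorphism $\pi\colon\Omega\to X\setminus S$ such that each point of $X\setminus S$ has a neighborhood with Stein preimage.
The manifold $\Omega$ is second countable, and it may have infinitely many sheets.

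\begin{prob}\label{problem}
\begin{enumerate}
\item \cite[Section 4]{Co} Does every open subset of $X$ have a Stein envelope of holomorphy?
\item Which locally Stein domains over $X\setminus S$ are Stein?
\end{enumerate}
\end{prob}

We do not settle Problem \ref{problem} in full.
We prove two estimates which hold for all such domains, and two criteria for Steinness.

We assume that $\pi(\Omega)\Subset X$; see Section \ref{sec:app} for the general case.
Fix a resolution in which the preimage $E$ of $S$ is a simple normal crossing divisor.
In Section 2 we define a metric $h$ of Poincar\'e type along $E$, and two functions $\rho,\rho'\ge1$ which are comparable to $\log(1/\operatorname{dist}(\cdot,S))$ near $S$.
We write $\delta$ for the boundary distance of $(\Omega,\pi^*h)$.
For a compact set $L\subset\Omega$, we write $\widehat L$ for its hull with respect to all plurisubharmonic (psh) functions on $\Omega$.

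\begin{thm}\label{oka}
There are constants $N\ge1$ and $C_0$ such that, with $r=(\rho\rho')^{-N}$, the function
$\psi=\max(r/\delta,C_0)$ is psh on $\Omega$.
In particular, $\delta\ge c_L\rho^{-2N}$ on $\widehat L$.
\end{thm}

Arguments with finite projections or with holomorphic vector fields lose a power of $\operatorname{dist}(\cdot,S)$.
Theorem \ref{oka} loses only a power of its logarithm.

\begin{thm}\label{volume}
For every compact set $L\subset\Omega$, the hull $\widehat L$ has finite volume with respect to $\pi^*h$.
\end{thm}

The shell $\{s\le\rho\le2s\}$ has volume comparable to $1/s$.
So the mean number of sheets of $\widehat L$ over this shell is $o(s)$.

We cover $E$ by finitely many charts $(z_1,z_2)$ in which $E=\{z_1=0\}$ or $E=\{z_1z_2=0\}$.
A {\it monomial annulus of width $M$} in $\Omega$ is a holomorphic map $a\colon\{e^{-M}<|\zeta|<e^M\}\to\Omega$ such that, in one of these charts,
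$$
\pi(a(\zeta))=(c_1\zeta^{k_1},c_2\zeta^{k_2}),\qquad (k_1,k_2)\in\mathbb Z^2\setminus\{0\},
$$
where $k_2=0$ for a chart of the first kind.
Our main result is the following.

\begin{thm}\label{main}
If $\Omega$ is not Stein, then for every $M$ there is a monomial annulus $a$ of width $M$ in $\Omega$ with $\rho(a(1))\ge M$.
\end{thm}

Some exception of this kind is needed, because a punctured neighborhood of a point of $S$ is not Stein.
The second criterion involves a single curve.

\begin{thm}\label{curve}
Let $f\in\cO(X)$ vanish on $S$, with $df\ne0$ on $\{f=0\}\setminus S$, and put $\Gamma=\pi^{-1}\{f=0\}$.
Then $\Omega$ is Stein if and only if some psh function on $\Omega$ restricts to an exhaustion of $\Gamma$.
\end{thm}

Section 2 fixes the notation and lists the results that we quote.
In Section 3 we prove Theorem \ref{oka}.
The point is that the curvature of $h$ in pairs of orthogonal directions is bounded below in terms of the Levi form of $-\log(\rho\rho')$.
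In Section 4 we bound the energy of an extremal function and prove Theorem \ref{volume}.
In Section 5 we prove Theorem \ref{main} by comparing two estimates for the Monge--Amp\`ere mass of a boundary distance.
Section 6 contains the proof of Theorem \ref{curve} and the applications.

\section{Preliminary}

\subsection{Metrics on a resolution}
Choose sublevel sets $X_0\Subset X_1\Subset X$ of a smooth strictly psh exhaustion $\varphi_0$, with $\pi(\Omega)\subset X_0$.
All constructions take place over $X_1$, and all estimates are uniform over a neighborhood of $\overline X_0$.
We omit $\pi^*$ from the notation.
We write $\Lev\varphi(v)=\sum\varphi_{j\bar k}v_j\bar v_k$ for the Levi form, and identify real $(1,1)$-forms with Hermitian forms.

Let $E_i$ be the components of $E$.
Choose positive integers $a_i,a_i'$ such that $-\sum a_iE_i$ and $-\sum a_i'E_i$ are relatively ample, and $a_ia_j'\ne a_ja_i'$ whenever $E_i$ and $E_j$ cross.
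Positively curved metrics on these two line bundles give functions $\rho,\rho'\ge1$ with
$$
\rho=-\sum a_i\log|z_i|^2+\text{smooth},\qquad \rho'=-\sum a_i'\log|z_i|^2+\text{smooth}
$$
near $E$, where $z_i$ is a local equation of $E_i$.
The forms $\omega=dd^c(-\rho)$ and $dd^c(-\rho')$ extend to K\"ahler forms on the resolution.
Such functions were used for the Levi problem in \cite{CD}.

We use the {\it logarithmic coordinates} $w_1=-\log z_1$, and $w_2=z_2$ or $w_2=-\log z_2$ according to the kind of the chart.
Let $\beta$ be a metric which is comparable to $|dw_1|^2+|dw_2|^2$ in each chart.
By the choice of $a_i$ and $a_i'$,
\begin{equation}\label{beta}
\beta\le C(|\partial\rho|^2+|\partial\rho'|^2+\omega).
\end{equation}
Hence $\sigma:=dd^c(-\log\rho-\log\rho')$ satisfies
\begin{equation}\label{sigma}
\beta/\rho^2+\omega/\rho\le C\sigma .
\end{equation}

Put $y_i=-\log\|s_i\|^2\ge1$, where $s_i$ is the canonical section of $\cO(E_i)$.
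We choose the norms so that, near each crossing point, $y_i=-\log|z_i|^2$ for the two components through it and the other $y_i$ are constant.
Let $\eta\ge0$ be a smooth function which vanishes exactly on small closed neighborhoods of the crossing points.
We define
$$
h=\eta\,\omega+\sum|\partial y_i|^2/y_i^2\le C\beta .
$$
For large $C$, the function $v_P=-C\rho-\sum\log y_i\le0$ is psh, and the Carlson--Griffiths form $\omega_P=dd^cv_P$ is comparable to $h$.

Each point $x_0$ is the center of a {\it quasi-chart}.
This is a locally biholomorphic map from a ball of fixed radius, obtained by rescaling each coordinate $w_j=-\log z_j$ by the factor $y_j(x_0)$.
In quasi-charts, $h$ is uniformly comparable to the Euclidean metric.
The derivatives of $h$, $\log\rho$ and $\log\rho'$ of each positive order are uniformly bounded there.

\subsection{$L^2$ estimates and Monge--Amp\`ere inequalities}
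We use the following known results.
In (c)--(e), $Y$ is a Stein surface without singularities.

\begin{enumerate}
\item[(a)] A locally Stein unramified domain over a Stein manifold is Stein \cite{DG}.
\item[(b)] If all sublevel sets $\{\varphi<c\}$ of a continuous psh function on a manifold are Stein, then they form Runge pairs and the manifold is Stein \cite{Na,St}.
\item[(c)] Let $\varphi$ be psh on $Y$, with $i\partial\bar\partial\varphi$ at least a K\"ahler form.
For a $\bar\partial$-closed $(2,1)$-form $\alpha$, the equation $\bar\partial\gamma=\alpha$ has a solution with $\int|\gamma|^2e^{-\varphi}\le\int|\alpha|^2e^{-\varphi}$, whenever the right side is finite \cite[Chapter VIII]{De}.
\item[(d)] Let $f\in\cO(Y)$ be bounded, with $df\neq0$ on $Z=\{f=0\}$, and let $\varphi$ be psh.
If $\alpha$ is a holomorphic $1$-form on $Z$ with $\int_Z|\alpha|^2e^{-\varphi}<\infty$, then $\alpha\wedge df$ extends to a holomorphic $2$-form $\gamma$ on $Y$ with $\int_Y|\gamma|^2e^{-\varphi}<\infty$ \cite{OT,Ma}.
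\item[(e)] Let $U,F$ be continuous psh functions on $Y$, with $G=\{U<0\}\Subset Y$ and $0\le F\le m$ on $G$. Then
$$
\int_GU^2(dd^cF)^2\le2m^2\int_G(dd^cU)^2 .
$$
This is B\l ocki's inequality \cite{Bl}, which follows from two integrations by parts.
\end{enumerate}
We also use balayage, the comparison principle and plurifine locality for locally bounded psh functions \cite{BT1,BT2}.

\section{Oka's lemma}

We prove Theorem \ref{oka}.
The link between curvature and boundary distance goes back to Takeuchi \cite{Ta} and Elencwajg \cite{El}.
We denote by $\Theta(v,n)$ the bisectional curvature of the Chern connection of $h$.
Thus $\Lev\log|\xi|^2(v)=-\Theta(v,\xi/|\xi|)$ for a holomorphic vector field $\xi$, at a point where $\nabla\xi=0$.

\begin{lem}\label{curv}
For $|n|_h=1$ we have $\Theta(v,n)\ge-C\sigma(v)-C|\langle v,n\rangle_h|^2$.
\end{lem}

\begin{proof}
It is enough to work near $E$.
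Near a crossing point we may assume $y_1\ge y_2$, and then $h$ is a product of two hyperbolic metrics.
Near the remaining part of $E_1$, the metric $h$ is, in a quasi-chart, a product metric with bounded curvature up to an error $O(1/\rho)$ in $C^2$.
In both cases $y_1$ is comparable to $\rho$.
So the first component of $v$ satisfies $|v_1|_h^2\le C\beta(v)/\rho^2\le C\sigma(v)$.

For a product metric we have
$$
\Theta(v,n)\ge-C(|v_1|^2|n_1|^2+|v_2|^2|n_2|^2),\qquad |v_2||n_2|\le|\langle v,n\rangle|+|v_1| .
$$
The error in the second case is $O(|v|_h^2/\rho)$.
There $|v|^2_h\le C(|v_1|_h^2+\omega(v))$, so the error is $O(\sigma(v))$ by \eqref{sigma}.
\end{proof}

Fix $N\ge C+1$, with $C$ as in Lemma \ref{curv}.
In a quasi-chart centered at $x_0=0$, let $d$ be the distance of $h$ and put $P(x,y)=d(x,y)^2/r(x)^2$.

\begin{lem}\label{transport}
There are $c,C>0$ with the following property.
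Let $0<d_0=d(0,y_0)\le c\,r(0)$, and put $b=\partial_x\log P(x,y_0)|_{x=0}$.
For every smooth real function $\chi$, there is a holomorphic map $y(x)$ near $0$ with $y(0)=y_0$ such that
$$
\log P(x,y(x))+\chi(x)=\log P(0,y_0)+\chi(0)+H(x)+O(|x|^3),
$$
where $H$ is a Hermitian form and
$$
H(v)\le\Lev\chi(v)+Cd_0^2|b(v)|^2+Cd_0|\partial\chi(v)|^2 .
$$
\end{lem}

\begin{proof}
Since $d^2$ is smooth near the diagonal,
$$
\log d(x,x+\xi)^2=\log|\xi|^2_{h(x)}+R(x,\xi),\qquad |\partial_x^j\partial_\xi^kR|\le C|\xi|^{1-k}\quad(j+k\le2).
$$
Let $\xi(x)$ be the affine vector field with $\xi(0)=y_0$ and $\nabla\xi(0)=0$, and let $n=y_0/|y_0|_{h(0)}$.
We put $y(x)=x+e^{p(x)}\xi(x)$, where $p$ is a holomorphic quadratic polynomial with $p(0)=0$.

We choose the linear part of $p$ to cancel the linear terms of $\log P(x,y(x))+\chi$.
Then we choose its quadratic part to cancel the pluriharmonic quadratic terms.
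Both choices are possible, because in each equation the unknown has coefficient $1+O(d_0)$.
We get $|\partial p(v)|\le C(|\partial\chi(v)|+|v|)$, and
$$
H(v)\le\Lev\chi(v)-\Theta(v,n)-2N\sigma(v)+Cd_0(|v|^2+|\partial\chi(v)|^2).
$$

The expansion of $\log d^2$ also gives $|\langle v,n\rangle|\le Cd_0(|b(v)|+|v|)$.
Moreover $d_0|v|^2\le Cc\,\sigma(v)$, by \eqref{sigma} and $r\le C\rho^{-2}$.
For small $c$, the assertion follows from Lemma \ref{curv}.
\end{proof}

Recall that an upper semicontinuous function is psh if and only if every smooth function touching it from above has semipositive Levi form at the point of contact.

\begin{proof}[Proof of Theorem \ref{oka}]
We show that $r/\delta$ is psh where $\delta<cr$, for small $c$.
Let $\varphi$ touch $r/\delta$ from above at $x_0$.
We pull $\Omega$ back to a quasi-chart centered at $x_0$; the result is Stein by (a).
Take a boundary point $y_0$ at distance $d_0=\delta(x_0)$.
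Near $0$ we have $\delta(x)\le d(x,y_0)$.
So with $\chi=2\log\varphi$, the function $\log P(x,y_0)+\chi$ attains its minimum $0$ at $x=0$.
Hence $b=-\partial\chi$.

We have $\Lev\chi=2\Lev\varphi/\varphi-|\partial\chi|^2/2$.
Since $d_0$ is small, Lemma \ref{transport} gives $H\le2\Lev\varphi/\varphi$.
Suppose that $\Lev\varphi(v)<0$.
For $x=tv$ with small $t\neq0$, we obtain
$$
d(x,y(x))<r(x)/\varphi(x)\le\delta(x).
$$
Therefore the discs $t\mapsto tv+\theta(y(tv)-tv)$ lift to the domain for $0\le\theta<1$, and their boundaries lift for $\theta=1$ as well.
By the continuity principle the last disc lifts.
Its center is the boundary point $y_0$, which is a contradiction.
\end{proof}

We call a continuous psh function $g$ on $\Omega$ an {\it exhaustion off $S$} if $\{g\le c\}\cap\pi^{-1}(K)$ is compact for all $c$ and all compact sets $K\subset X\setminus S$.

\begin{lem}\label{exh}
There is an exhaustion off $S$ with $g\ge\psi$.
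\end{lem}

\begin{proof}
As in \cite{KO}, we use weights which come from the base.
Take $f_0\in\cO(X)$ which vanishes on $S$ and has a nowhere dense zero set.
Then $\Omega\setminus\{f_0=0\}$ is Stein by (a).
Let $\iota$ be a bounded holomorphic embedding of $X_1$ into some $\C^m$.
Put $Z=\{\psi\le c\}\cap\pi^{-1}(K)$.
Each $x\in Z$ is the center of a schlicht ball of a fixed radius.

Cut off a local $2$-form in this ball, and apply (c) with the weight $|\iota|^2+4\log|\iota-\iota(x)|$.
Square integrable holomorphic forms extend across $\{f_0=0\}$.
We obtain a holomorphic $2$-form on $\Omega$ which has length $1$ at $x$, and whose $L^2$ norm is bounded independently of $x\in Z$.

Let $(e_n)$ be an orthonormal basis of the space of $L^2$ holomorphic $2$-forms.
Let $\tau_1,\dots,\tau_l$ be sections of $\mathcal Hom(\Omega_X^2,\cO_X)$ which generate it on $X_1$, and put $k_n=\sum_j|\tau_j(e_n)|^2$.
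The series $\sum k_n$ converges locally uniformly, and its sum has a positive lower bound on $Z$.
By the mean value inequality, each $k_n$ tends to $0$ at infinity in $Z$.

Choose $b_n\to\infty$ so slowly that $\sum b_nk_n$ still converges locally uniformly.
This sum tends to infinity on every such set $Z$.
So $g=\psi+\sum b_nk_n$ has the required property.
\end{proof}

\section{Finiteness of the volume}

Let $g$ be an exhaustion off $S$, and let $L$ be a finite union of closed coordinate balls.
After subtracting a constant we assume $g\le0$ on $L$.
Put
$$
u=\sup\{v \text{ psh on }\Omega:\ v\le0\text{ on }L,\ v\le\max(g,3)\}.
$$
Near each ball $\{|z|\le t\}$ of $L$, all these $v$ satisfy $v\le C\log^+(|z|/t)$.
Hence $u$ is psh, $u\ge\max(g,0)$, and $u\le C\operatorname{dist}(\cdot,L)$ near $L$.
By balayage, $(dd^cu)^2=0$ on $\{u<3\}\setminus L$.
We define
$$
\phi=(2-u)_+,\qquad T=\phi\,dd^cu+d\phi\wedge d^c\phi .
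$$

\begin{lem}\label{energy}
We have
$$
\int_\Omega T\wedge\omega_P+\int_\Omega\phi^2\omega_P^2<\infty,\qquad
\int_{\{\rho\le s\}}T\wedge\beta\le Cs\quad(s\ge1).
$$
\end{lem}

\begin{proof}
Put $u_\epsilon=\max(u,2-\epsilon\rho)$ and $\phi_\epsilon=u_\epsilon-u$.
Then $u_\epsilon$ is psh, and $\phi_\epsilon$ has compact support.
Let $v\le0$ be a smooth psh function.
Integration by parts gives
$$
\int\phi_\epsilon\,dd^cu\wedge dd^cv=\int(-v)(dd^cu-dd^cu_\epsilon)\wedge dd^cu\le\int_L(-v)(dd^cu)^2 .
$$
Indeed, the middle integrand vanishes on $\{u>2-\epsilon\rho\}$ by plurifine locality.
On the complement, $(dd^cu)^2$ is carried by $L$.
Also
$$
\int d\phi_\epsilon\wedge d^c\phi_\epsilon\wedge dd^cv
=\int\phi_\epsilon(dd^cu-dd^cu_\epsilon)\wedge dd^cv\le\int\phi_\epsilon\,dd^cu\wedge dd^cv .
$$
Letting $\epsilon\to0$, we obtain $\int T\wedge dd^cv\le C\sup_L|v|$.

The choice $v=v_P$ bounds $\int T\wedge\omega_P$.
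The function $v=s(e^{-\rho/s}-1)$ satisfies $|v|\le\rho$ and $dd^cv\ge s^{-1}e^{-\rho/s}d\rho\wedge d^c\rho$.
The same holds for $\rho'$, so \eqref{beta} gives the bound for $T\wedge\beta$.

Finally, $|d\log\rho|_{\omega_P}\le C$ and $dd^c(-\log\rho)\wedge\omega_P\ge c\,\omega_P^2$.
Hence
$$
c\int\phi_\epsilon^2\omega_P^2\le2\int\phi_\epsilon\,d\phi_\epsilon\wedge d^c\log\rho\wedge\omega_P .
$$
By the Cauchy--Schwarz inequality,
$$
\int\phi_\epsilon^2\omega_P^2\le C\int d\phi_\epsilon\wedge d^c\phi_\epsilon\wedge\omega_P,
$$
and the right side is bounded independently of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We may enlarge $L$ to a finite union of closed coordinate balls.
Then $\phi=2$ on $\widehat L$, and Lemma \ref{energy} applies.
\end{proof}

In the next section we need a modulus of continuity for $u$.
We adapt the translation argument of Walsh \cite{Wa}.

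\begin{lem}\label{lip}
Assume that $\psi$ is an exhaustion off $S$, and that $g=\psi-\mathrm{const}$.
Then $u$ is continuous, and $|du|_\beta\le C\rho^{2N}$ on $\{u<3\}$.
\end{lem}

\begin{proof}
On $\{g<5\}$ we have $\delta\ge r/C$ and $|dg|_h\le C/r$.
For large $A$ and for $g(x)<4$, put
$$
V(x)=\max\{u(y)-AP(x,y):\ P(x,y)\le5/A\}.
$$
Then $V$ is upper semicontinuous, $0\le V<5$, and the maximum is attained where $P<5/A$.

Let $\varphi$ touch $V$ from above at $x_0$, and let $y_0$ be a maximum point.
If $y_0=x_0$, then $\varphi$ touches $u$, so $\Lev\varphi\ge0$.
Otherwise $\varphi+AP(\cdot,y_0)$ has a minimum at $x_0$, so $\partial\varphi=-APb$.
Take $y(x)$ from Lemma \ref{transport} with $\chi=0$.
The function $\varphi+AP(x,y(x))$ touches the psh function $u(y(x))$ from above. Hence
$$
\Lev\varphi\ge-AP\,H\ge-CAP\,d_0^2|b|^2\ge-(C/A)|\partial\varphi|^2 .
$$
It follows that $V+(C_1/A)V^2$ is psh for a constant $C_1$ and all large $A$.

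By the Lipschitz bound for $g$, we have $V\le\max(g,3)+C/A$.
By the bound for $u$ near $L$, we have $V\le C/A$ on $L$.
Thus, for a suitable $C_2$, the function
$$
\max\bigl(g,\ V+(C_1/A)V^2-C_2/A\bigr)
$$
equals $g$ on $\{3\le g<4\}$ and extends to a competitor in the definition of $u$.
Therefore $u(y)\le u(x)+AP(x,y)+C_2/A$ whenever $P(x,y)\le 5/A$.
Taking $A=P(x,y)^{-1/2}$ for $y$ close to $x$, we get $|du|_h\le C/r$ on $\{g<4\}$.
Since $u=g$ on $\{g\ge3\}$, the lemma follows.
\end{proof}

\section{Steinness and monomial annuli}

In logarithmic coordinates, the part of $\Omega$ over a chart is a Riemann domain over $\C^2/\Lambda$.
Here $\Lambda=2\pi i\mathbb Z\times\{0\}$ or $\Lambda=(2\pi i\mathbb Z)^2$.
By an {\it ellipsoid} $\cE$ we mean the image of the unit ball of $\C$ or $\C^2$ under an injective complex linear map to $\C^2$.
We say that $\cE$ {\it lifts at $x$} if there is a holomorphic map $\Phi\colon\cE\to\Omega$ with $\Phi(0)=x$ and $w(\Phi(\xi))=w(x)+\xi$ modulo $\Lambda$.

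\begin{lem}\label{mult}
Suppose that $\cE$ lifts at $x$ and that a fiber of $\Phi$ has $m$ points, with $m$ large.
Then $\Omega$ contains a monomial annulus $a$ of width $c\sqrt m$ with $a(1)=x$.
\end{lem}

\begin{proof}
The $m$ points lie in a real affine plane.
So two of them differ by a nonzero $\gamma\in\Lambda$ with $\gamma\in Cm^{-1/2}\cE$.
By uniqueness of lifts, $\Phi(\xi+\gamma)=\Phi(\xi)$ on the convex set $\cE\cap(\cE-\gamma)$.
Hence $t\mapsto\Phi(t\gamma)$ has period $1$ on the disc $|t|<\sqrt m/C$.
It descends to the required annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that, for some $M$, there is no monomial annulus $a$ of width $M$ with $\rho(a(1))\ge M$.
We prove that $\Omega$ is Stein.
By (b), we may replace $\Omega$ by a sublevel set of the function in Lemma \ref{exh}.
The function $\psi$ of this smaller domain is an exhaustion off $S$, so Lemma \ref{lip} applies.
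Let $L$ and $u$ be as in Section 4.

\begin{claim}\label{bounded}
The function $\rho$ is bounded on each component of $\{u<1/2\}$ which meets $L$.
\end{claim}

We first deduce the theorem from the claim.
Every component of $\{u<1/2\}$ meets $L$, for otherwise we could raise $u$ to $1/2$ on that component.
Since $L$ has finitely many components, Claim \ref{bounded} gives $\{u<1/2\}\Subset\Omega$.
Let $L$ run through an exhaustion of $\Omega$ and add up the corresponding functions $u$.
The sum is locally finite and is a continuous psh exhaustion.
After adding $\varphi_0$ it is strictly psh, so $\Omega$ is Stein \cite{Na}.
\end{proof}

\begin{proof}[Proof of Claim \ref{bounded}]
Suppose that the claim fails.
Then $\rho$ takes all large values on $\{u<1/2\}$.
Fix a large constant $A$.
By Lemma \ref{energy} and the divergence of $\sum1/k$, there is a sequence of numbers $s=2^k\to\infty$ along which
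\begin{equation}\label{good}
\int_{\{s/A\le\rho\le As\}}\bigl(T\wedge\omega_P+\phi^2\omega_P^2\bigr)=o(1/\log s).
\end{equation}
We take $s$ large in this sequence.
Below, $dV$ is the volume form of $\beta$, and all constants are independent of $s$.
We reach a contradiction in four steps.

\medskip
{\it Step 1. Many radial curves miss $\{u\le3/2\}$.}

For each $E_i$, fix a chart of the first kind centered on $E_i$, and a disc $\Delta_i$ in the variable $z_2$.
In this chart $T\wedge\omega_P\ge c|\partial\phi/\partial w_1|^2dV$ and $\omega_P^2\ge c\rho^{-2}dV$.
By \eqref{good} there is a set $\Delta_i'\subset\Delta_i$, of at least half the area, with the following property.
For $z\in\Delta_i'$, on the part of $\Omega$ over $\{z_2=z,\ s/4\le\rho\le4s\}$ we have
\begin{equation}\label{fiber}
\int|\partial\phi/\partial w_1|^2=o(1/\log s),\qquad\int\phi^2=o(s^2).
\end{equation}

We show that $u>3/2$ over $\{z_2\in\Delta_i',\ s/2\le\rho\le3s\}$.
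Let $x$ be a point there with $u(x)\le3/2$.
Let $R\le cs$ be the largest radius such that the $w_1$-disc of radius $R$ lifts at $x$ into $\{u<7/4\}$.
By Lemma \ref{mult}, the fibers of the lift have bounded cardinality.

If $R=cs$, then $\int\phi^2\ge c's^2$.
If $R<cs$, the lift extends to the closed disc, because $u\ge g$, and $u$ reaches $7/4$ on its boundary.
On a disc of radius at most $s$, a function with oscillation at least $1/4$ and Lipschitz constant at most $Cs^{2N}$ has Dirichlet integral at least $c/\log s$.
Both cases contradict \eqref{fiber}.

\medskip
{\it Step 2. A box with small energy and small volume.}

Put $\lambda=s^{2/3}$.
By Lemma \ref{energy} and averaging, there is $t\in[s,2s]$ with
\begin{equation}\label{window}
\int_{\{|\rho-t|\le A\lambda\}}T\wedge(\beta/s+\omega_P)\le Cs^{-1/3}.
\end{equation}
Choose $x$ with $\rho(x)=t$ and $u(x)<1/2$.
In a chart containing $\pi(x)$, we put $q_1=(\re w_1-\re w_1(x))^2/\lambda^2$ and define $q_2$ as follows.
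\begin{itemize}
\item If $\pi(x)$ lies in a fixed small neighborhood of a crossing point, we order the coordinates so that $\re w_1(x)\ge\ell:=\re w_2(x)$.
We put $Y=\min(\lambda,\ell/4)$ and $q_2=(\re w_2-\ell)^2/Y^2$.
\item Otherwise we use a chart of the first kind.
We take for $\ell=Y$ a fixed small constant, and put $q_2=|w_2-w_2(x)|^2/Y^2$.
\end{itemize}
Let $B=\{q_1<4,\ q_2<4\}$, $q=q_1+q_2$ and $W=\pi^{-1}(B)\cap\{u<1\}$.
Then $W$ is Stein by (a).
We claim that
\begin{equation}\label{small}
\int_Wdd^cu\wedge dd^cq+\int_W(dd^cq)^2\le Cs^{-1/3}.
\end{equation}
On $B$ we have $dd^cq\le C(\beta/s+\omega_P)$, and on $W$ we have $\phi\ge1$.
So \eqref{window} bounds the first term.

For the second term, consider the following function on the base:
$$
Q(p)=\Bigl(\sum_{\pi(y)=p}(3/2-u(y))_+^2\Bigr)^{1/2}.
$$
The sum is locally finite, $Q$ is locally Lipschitz, and $|dQ|^2\le\sum_{\pi(y)=p}|d\phi(y)|^2$.
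By \eqref{window}, the integral of $|dQ|_\beta^2$ over $\{|\rho-t|\le A\lambda\}$ is at most $C\lambda$.

By Step 1, $Q=0$ over $\Delta_i'$ in this range of $\rho$.
The complement in $E_i$ of small discs around the crossing points is compact and connected.
So the Poincar\'e inequality, applied on slabs of bounded length in $\rho$, gives $\int Q^2dV\le C\lambda$ over the corresponding part of $\{|\rho-t|\le A\lambda/2\}$.

In a crossing chart we join the points of $B$ to this part by real segments, along which $a_1\re w_1+a_2\re w_2$ is constant and $\re w_2$ decreases.
These segments have length at most $C\ell$, and they meet $B$ in length at most $CY$.
In both cases we obtain $\int_BQ^2dV\le C\lambda Y\ell$.
Since $3/2-u\ge1/2$ on $W$,
$$
\int_W(dd^cq)^2\le\frac{C\lambda Y\ell}{\lambda^2Y^2}\le C\Bigl(\frac1\lambda+\frac s{\lambda^2}\Bigr)\le Cs^{-1/3}.
$$
This proves \eqref{small}.

\medskip
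{\it Step 3. A lower bound for a Monge--Amp\`ere mass.}

Let $\cE$ be a two-dimensional ellipsoid of maximal volume among those which lift at $x$ into $W$.
Let $\Phi$ be its lift.
We use linear coordinates $\xi$ in which $\cE$ is the unit ball.
Let $\Sigma\subset\partial\cE$ be the closed set of points near which $\Phi$ does not extend as a lift into $W$.

As in John's theorem \cite{Jo}, for each unit vector $v$ there is $p\in\Sigma$ with $|\langle v,p\rangle|^2\ge1/2$.
Otherwise we could stretch $\cE$ along $v$ and shrink it a little less along $v^\perp$, which would increase its volume.
Hence there are $p_1,p_2\in\Sigma$ with $|\det(p_1,p_2)|^2\ge1/2$.

Let $\delta_\cE$ be the boundary distance of $W$ for the norm with unit ball $\cE$.
By Oka's classical lemma, $\varphi=-\log\delta_\cE$ is psh on $W$.
We have $\varphi(x)=0$.
With $l_j(\xi)=\langle\xi,p_j\rangle$ and $\xi$ small, we also have
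$$
\re l_j(\xi)-C|\xi|^2\le-\log|p_j-\xi|\le\varphi(\Phi(\xi))\le-\log(1-|\xi|).
$$

Put $F=K(\varphi+1/(2K))_+^2$, where $K$ is a large absolute constant.
Averaging the lower bounds for $j=1,2$ gives
$$
F\circ\Phi\ge\frac1{4K}+\frac12\sum_j\bigl(\re l_j+K(\re l_j)^2\bigr)-C|\xi|^2-CK|\xi|^3 .
$$
Recall that $2(\re l_j)^2=|l_j|^2+\re(l_j^2)$.
So, after subtracting a pluriharmonic polynomial from $F\circ\Phi$, we get a psh function $F_0$ with $|\xi|^2\le F_0\le C|\xi|$ on a ball $|\xi|\le c_0<1/3$.
Here $c_0$ is an absolute constant.
The comparison principle, applied to $F_0$ and $|\xi|^2/2+c_0^2/4$, yields
\begin{equation}\label{lower}
\int_{\cE/3}(dd^c(F\circ\Phi))^2\ge c>0 .
\end{equation}

\medskip
{\it Step 4. An upper bound for the same mass.}

The ellipsoid $\cE$ has $\beta$-diameter at most $Cs$.
By Lemma \ref{lip}, there is a constant $N'$ such that $u\circ\Phi\le3/4$ on $s^{-N'}\cE$.
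Also $u\circ\Phi<1$ on $\cE$.
By the three circles theorem, $u\circ\Phi\le1-2\epsilon$ on $\cE/3$, where $\epsilon=c/\log s$.

Take a smooth convex nondecreasing function $\kappa$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa(2)=1$.
Put
$$
U=u-1+\epsilon+\kappa(q).
$$
Then $G=\{U<0\}$ is contained in $\{u<1-\epsilon,\ q<2\}\Subset W$.
On $\Phi(\cE/3)$ we have $q<1$, so $U\le-\epsilon$ there.

By Lemma \ref{lip}, the distance from $G$ to the boundary of $W$ is at least a fixed negative power of $s$.
So $0\le F\le C\log^2s$ on $G$.
On $W$ we have $(dd^cu)^2=0$ and $dd^c\kappa(q)\le C\,dd^cq$.
Therefore (e) and \eqref{small} give
$$
\int_{\Phi(\cE/3)}(dd^cF)^2\le C\epsilon^{-2}\log^4s\int_G(dd^cU)^2\le Cs^{-1/3}\log^6s .
$$

Comparing this with \eqref{lower}, we see that some fiber of $\Phi$ has at least $cs^{1/3}/\log^6s$ points.
For large $s$, Lemma \ref{mult} gives a monomial annulus of width $M$ through $x$.
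This is a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Testing Steinness on one curve}

\begin{proof}[Proof of Theorem \ref{curve}]
The condition is clearly necessary.
Conversely, let $\varphi\ge0$ be a psh function which exhausts $\Gamma$.
Choose $f_0\in\cO(X)$ which vanishes on $S$ but on no component of $\{f=0\}$.

Let $\alpha$ be any holomorphic $1$-form on $\Gamma$.
It is square integrable with the weight $e^{-\kappa(\varphi)}$ for some convex increasing function $\kappa$.
We apply (d) on the Stein manifold $\Omega\setminus\{f_0=0\}$.
The resulting $2$-form is locally square integrable on $\Omega$, so it extends across $\{f_0=0\}$.
Thus $\alpha\wedge df$ extends to a holomorphic $2$-form on $\Omega$.

Choose finitely many $f_j\in\cO(X)$ vanishing on $S$, and sections $\tau_j$ of $\mathcal Hom(\Omega^2_X,\cO_X)$, such that the products $f_j\tau_j$ have no common zero on $X_1\setminus S$.
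The Riemann surface $\Gamma$ has no compact component.
So there are holomorphic $1$-forms $\alpha_j$ on $\Gamma$ with
$$
\sum f_j\,\tau_j(\alpha_j\wedge df)=1 .
$$

Extend $\alpha_j\wedge df$ to a $2$-form $\gamma_j$ on $\Omega$, and put $G_j=\tau_j(\gamma_j)$.
Then $G_0=(1-\sum f_jG_j)/f$ is holomorphic on $\Omega$.
The identity $fG_0+\sum f_jG_j=1$ shows that $\sum_{j\ge0}|G_j|^2\to\infty$ uniformly as $\pi(x)\to S$.
With $g$ from Lemma \ref{exh}, the function $g+\sum_{j\ge0}|G_j|^2+\varphi_0$ is a continuous strictly psh exhaustion of $\Omega$.
\end{proof}

\begin{cor}\label{criteria}
The domain $\Omega$ is Stein in each of the following cases.
\begin{enumerate}
\item The widths of the monomial annuli in $\Omega$ are bounded.
\item The Kobayashi--Royden metric of $\Omega$ is at least $c|\cdot|_\beta$ near $S$, for some $c>0$.
\item For one curve $\Gamma$ as in Theorem \ref{curve}, we have $\rho^{2N}\delta\to0$ on $\Gamma$ as $\rho\to\infty$.
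\end{enumerate}
\end{cor}

\begin{proof}
Case (1) follows from Theorem \ref{main}.
A monomial annulus $a$ of width $M$ gives the disc $t\mapsto a(e^{Mt})$, whose derivative at $0$ has $\beta$-length at least $cM$.
So case (2) follows from Theorem \ref{main} as well.
In case (3), the function $g\ge r/\delta$ of Lemma \ref{exh} exhausts $\Gamma$, and Theorem \ref{curve} applies.
\end{proof}

\subsection{Envelopes of holomorphy}
If $\pi(\Omega)$ is not relatively compact, we apply the results above to the domains $\pi^{-1}\{\varphi_0<c\}$.
By (b), $\Omega$ is Stein as soon as all of them are.

Let $D\subset X_{\rm reg}$ be a connected open set.
Let $\widehat D$ be the maximal unramified domain over $X_{\rm reg}$ to which all functions in $\cO(D)$ extend.
It contains $D$, and it is locally Stein over $X_{\rm reg}$ by the theorems of Hartogs and Oka.

\begin{cor}
Suppose that, for every $c$, the part of $\widehat D$ over $\{\varphi_0<c\}$ satisfies one of the conditions of Corollary \ref{criteria}.
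Then $\widehat D$ is a Stein envelope of holomorphy of $D$.
\end{cor}

\begin{rem}
The converse of Theorem \ref{main} is false.
The complement of a curve through a singular point is Stein, and it contains monomial annuli of every width.
A full answer to Problem \ref{problem} must therefore treat the domains which contain such annuli.
We expect that every locally Stein domain over $X\setminus S$ becomes Stein after one point is added for each finite covering of a punctured neighborhood of a point of $S$ that it contains.
We have not proved this.
\end{rem}

\end{document}
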